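\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\Rc}{\mathbf{Rc}}
\newcommand{\Sc}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Local smoothing by counting orbit points]{A short proof of Ricci flow smoothing for locally collapsing manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wang proved that a region with Ricci curvature bounded below carries a Ricci flow of definite lifetime if it is locally close to a flat model and its short loops generate groups of maximal rank. We give a short proof. A count of separated orbit points shows that the local universal covering is almost Euclidean, and dividing the metric by the square of a cut-off function makes the pseudo-locality theorem applicable. The orbifold version reduces to the Euclidean one. The proof uses neither the quantitative splitting theory of Naber and Zhang, nor the generalized Margulis lemma, nor $RCD$ spaces.
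\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow starting from a Riemannian manifold $(M,g)$ is a smooth family of metrics with
\[
\partial_tg(t)=-2\Rc_{g(t)},\qquad g(0)=g.
\]
Short-time solutions exist when $M$ is closed, by Hamilton \cite{Hamilton}, and when $g$ is complete with bounded curvature, by Shi \cite{Shi}. Shi's estimates turn a bound on the curvature of $g(t)$ into interior bounds on all its derivatives, so the flow regularizes $g$. To use this along a sequence of manifolds, one needs the lifetime and the curvature bound to be uniform.

Under a lower Ricci curvature bound, such uniformity usually comes from pseudo-locality, which calls for balls of definite size and almost Euclidean volume; see \cite{Perelman,TW,He}. A collapsing manifold has no such balls. The flow lifts to coverings, however, so it is enough to find them in a covering space, as in \cite{HKRX}. Huang and Wang \cite{HW} gave a local topological condition under which this works. The aim of this paper is a short proof of their two existence theorems.

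Manifolds are connected and have dimension $m\ge2$. We write $B_g(K,R)$ for the open $R$-neighborhood of a set $K$, and $\BB^k(r)$ for the $r$-ball about $0\in\RR^k$. Gromov--Hausdorff distances between balls are pointed, as in the proofs in \cite[\S3]{HW}; for Euclidean model balls this only affects a constant factor. The first theorem has Euclidean local models.

\begin{theorem}\label{thm:E}
Given $m$ and $\alpha\in(0,10^{-1})$, there are $\delta_0,\varepsilon_0\in(0,10^{-2})$ such that the following holds for every $R\in(0,100)$, with $\delta_E:=\delta_0R$ and $\varepsilon_E:=\varepsilon_0R$. Let $(M^m,g)$ be complete with $\Rc_g\ge-(m-1)g$, and let $K\subset M$ be compact and connected. Suppose that for some $0\le k\le m$ and $0<\delta\le\delta_E$, every $p\in B_g(K,\frac R2)$ satisfies
\begin{enumerate}
\item $d_{GH}\big(B_g(p,\frac R{10}),\BB^k(\frac R{10})\big)<\delta_E$, and
\item $\rank\tilde\Gamma_\delta(p)=m-k$.
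\end{enumerate}
Then $B_g(K,\frac R4)$ carries a Ricci flow $g(t)$, $t\in[0,\varepsilon_E^2]$, with $g(0)=g$ and
\begin{equation}\label{eq:main}
\forall t\in(0,\varepsilon_E^2],\qquad \sup_{B_g(K,\frac R4)}|\Rm_{g(t)}|_{g(t)}\le\alpha t^{-1}+\varepsilon_E^{-2}.
\end{equation}
\end{theorem}

The group in (2) is the \emph{pseudo-local fundamental group}
\[
\tilde\Gamma_\delta(p):=\operatorname{Image}\big[\pi_1(B_g(p,\delta),p)\to\pi_1(B_g(K,R),p)\big].
\]
A finitely generated group has \emph{rank} $b$ if it has a nilpotent subgroup of finite index and Hirsch length $b$. By Kapovitch and Wilking \cite{KW}, $\tilde\Gamma_\delta(p)$ always has a rank when $\delta$ is small, but we shall not need this. Theorem~\ref{thm:E} contains \cite[Theorem 1.1]{HW}, where the hypotheses are imposed on all of $B_g(K,R)$, with $\delta$ in place of $\delta_E$ in (1).

We keep the plan of \cite{HW}: make the region complete by a conformal change, show that its universal covering is almost Euclidean, and apply pseudo-locality there. The saving lies in the first two steps.

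For the covering, Huang and Wang quote the quantitative splitting theorem of Naber and Zhang and their non-localness lemma for the rank \cite[Proposition 5.4 and Lemma 5.3]{NZ}. These rest on the generalized Margulis lemma and on a refinement of the lower central series that is compatible with the geometry, from which new lines are built one at a time. Related results for $RCD$ spaces, due to Zamora and Zhu \cite{ZZ} and to J.~Wang \cite{JWang}, draw on the structure theory of approximate groups \cite{BGT}. We prove what is needed directly, by counting. A group of rank $b$ generated by small motions has $n^b$ orbit points at mutual distance at least $1$ in a ball of radius $2bn$ (Lemma~\ref{lem:packing}). This property passes to Gromov--Hausdorff limits, and one decomposition of the limit finishes the argument. Short commutators already occur in \cite{NZ}, and counting products along a central series is the classical way to bound growth from below \cite{Wolf}. The decomposition follows Cheeger and Gromoll \cite{CG} and Fukaya and Yamaguchi \cite{FY}.

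Conformal completion is due to Hochard \cite{Hochard}. It was combined with the isoperimetric form of pseudo-locality by He \cite{He}, whose conformal factor has a profile and a small parameter like those in \cite{HW}. Cheng \cite{Cheng} needs no Ricci bound, at the price of infinitely many conformal changes. We use the familiar conformally compact metric $\varphi^{-2}g$, with $\varphi$ a cut-off function. No profile or parameter is required, because $\log\varphi$ is Lipschitz for this metric.

The second theorem has flat orbifolds as local models. The center of $\BB^k(r)/G$ is its vertex.

\begin{theorem}\label{thm:O}
Given $m,l\in\mathbb N$, $\alpha\in(0,10^{-1})$ and $R\in(0,100)$, there is $\delta_O\in(0,1)$ with the following property. Let $(M^m,g)$ and $K$ be as in Theorem~\ref{thm:E}. Suppose that for some $0\le k\le m$ and $0<\delta\le\delta_O$, every $p\in B_g(K,R)$ satisfies
\begin{enumerate}
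\item $d_{GH}\big(B_g(p,\frac R4),\BB^k(\frac R4)/G_p\big)<\delta$ for some $G_p<O(k)$ with $|G_p|\le l$, and
\item $\rank\tilde\Gamma_\delta(p)=m-k$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:E} holds, with the same $\varepsilon_E=\varepsilon_0(m,\alpha)R$.
\end{theorem}

This is \cite[Theorem 1.2]{HW} without its further assumption that $\pi_1(B_g(K,R))$ surjects onto $G_p$. The proof there constructs an $RCD$ structure on a limit of finite coverings. We observe instead that (1), being imposed at every point, forces the models to be Euclidean in the interior. Singular limits are covered by Corollary~\ref{cor:singular}, and Remark~\ref{rmk:vertex} shows that the obvious relaxations of (1) make the theorem false. In the statement of \cite[Theorem 1.2]{HW} the time is written $\varepsilon_O(m,\alpha)$. The time produced by the proof there depends on $R$, and Remark~\ref{rmk:R} shows that it must.

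Theorem~\ref{thm:E} is proved in \S\ref{sec:E} and Theorem~\ref{thm:O} in \S\ref{sec:O}. The results we quote are general theorems on Ricci flow, on lower Ricci bounds and on nilpotent groups, and they are stated where they are used. We do not revisit the fiber bundle application or the distance estimates of \cite{HW}.

\section{Collapsing initial data with Euclidean local models}\label{sec:E}

Let $M$ and $K$ be as in Theorem~\ref{thm:E}. Replacing $g$ by $R^{-2}g$, we assume throughout this section that
\[
R=1\qquad\text{and}\qquad\Rc_g\ge-10^4(m-1)g.
\]
The flow will be started by the following theorem of Shi \cite{Shi}, or of Hamilton \cite{Hamilton} in the closed case.

\begin{theorem}[Short-time existence]\label{thm:Shi}
A complete metric of bounded curvature is the initial value of a complete Ricci flow on an interval $[0,T)$, $0<T\le\infty$, whose curvature is bounded on $[0,\tau]$ for each $\tau<T$, and is unbounded as $t\to T$ if $T<\infty$.
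\end{theorem}

\begin{lemma}[Conformal completion]\label{lem:conformal}
There are a connected open set $V$ with $B_g(K,\frac14)\subset V\subset B_g(K,\frac12)$ and a smooth function $\varphi:V\to(0,1]$, equal to $1$ on $B_g(K,\frac14)$, such that $h:=\varphi^{-2}g$ is complete, has bounded curvature, and satisfies
\begin{equation}\label{eq:conformal}
|d\log\varphi|_h\le C\qquad\text{and}\qquad\Sc_h\ge-C,
\end{equation}
where $\Sc$ is the scalar curvature and $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $\{q_a\}$ be a maximal $\frac18$-separated subset of $B_g(K,\frac14)$. By Cheeger and Colding \cite[Theorem 6.33]{ChCo}, there are smooth functions $\varphi_a:M\to[0,1]$, equal to $1$ on $B_g(q_a,\frac18)$ and supported in $B_g(q_a,\frac14)$, with $|\nabla\varphi_a|+|\Delta\varphi_a|\le C(m)$. By volume comparison, each point lies in at most $C(m)$ of these supports. Hence $\varphi:=1-\prod_a(1-\varphi_a)$ also satisfies $|\nabla\varphi|+|\Delta\varphi|\le C(m)$. It equals $1$ on $B_g(K,\frac14)$ and has compact support in $B_g(K,\frac12)$. Let $V$ be the component of $\{\varphi>0\}$ containing $K$.

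We have $|d\log\varphi|_h=|d\varphi|_g\le C(m)$. So a path of finite $h$-length stays in one of the compact sets $V\cap\{\varphi\ge c\}$, $c>0$, and $h$ is complete. The sectional curvature of a plane with $g$-orthonormal basis $u,v$ is
\[
\K_h=\varphi^2\K_g+\varphi\big(\nabla^2\varphi(u,u)+\nabla^2\varphi(v,v)\big)-|\nabla\varphi|^2 ,
\]
where the right side is computed with $g$. It is bounded, though not uniformly, because $\varphi$ is smooth on $M$ with compact support. Summing over an orthonormal frame gives the uniform bound
\[
\Sc_h=\varphi^2\Sc_g+2(m-1)\varphi\Delta\varphi-m(m-1)|\nabla\varphi|^2\ge-C(m).\qedhere
\]
\end{proof}

The lifetime will be controlled by pseudo-locality. For an open set $W$, let $I_g(W)$ be the infimum of $|\partial\Omega|_g^m/|\Omega|_g^{m-1}$ over compact smooth domains $\Omega\subset W$, and let $I_m=m^m\omega_m$ be its Euclidean value. The next result is \cite[Theorem 10.1]{Perelman}; for non-compact manifolds see \cite{CTY} and \cite[Theorem 21.9]{Chow}.

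\begin{theorem}[Pseudo-locality]\label{thm:P}
Given $m$ and $\alpha>0$, there are $\delta_P,\varepsilon_P\in(0,1)$ with the following property. Let $h(t)$, $t\in[0,\tau]$, be a complete $m$-dimensional Ricci flow of bounded curvature, where $\tau\le(\varepsilon_Pr)^2$. If $\Sc_{h(0)}\ge-r^{-2}$ on $B:=B_{h(0)}(x,r)$ and $I_{h(0)}(B)\ge(1-\delta_P)I_m$, then
\[
\forall t\in(0,\tau],\qquad|\Rm_{h(t)}|(x)\le\alpha t^{-1}+\tau^{-1}.
\]
\end{theorem}

The isoperimetric hypothesis will be checked on the universal covering, and this is where the rank enters. We start with some algebra. The first paragraph of the next proof is a version of \cite[Theorem 9.8]{Mann}.

\begin{lemma}[Short commutators]\label{lem:algebra}
Let $\Gamma$ be a group of rank $b$ with a finite symmetric generating set $S$. Then there are subgroups $N_0\trianglelefteq N_1\trianglelefteq\dots\trianglelefteq N_b\le\Gamma$ and elements $\gamma_j\in N_j$, $1\le j\le b$, such that $\gamma_j$ has infinite order in $N_j/N_{j-1}$ and has $S$-length at most $L(b):=4^b3^{b^2}$.
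\end{lemma}

\begin{proof}
Choose a torsion-free nilpotent normal subgroup $A$ of finite index in $\Gamma$. The factors $Z_i(A)/Z_{i-1}(A)$ of its upper central series are free abelian, with ranks adding up to $b$; in particular $Z_b(A)=A$. Conjugation on their direct sum gives a homomorphism $\Gamma\to GL(b,\ZZ)$, which kills $A$ and so has finite image. By Minkowski's lemma, finite subgroups of $GL(b,\ZZ)$ inject into $GL(b,\ZZ/3)$. Hence the kernel $N$ has index at most $w:=3^{b^2}$. From $[Z_i(A),N]\le Z_{i-1}(A)$ we get $A\le Z_b(N)$, so $Z_b(N)$ has finite index in $N$. For any group with this property, Baer's theorem \cite[14.5.1]{Robinson} says that $N^{(b+1)}$ is finite, where $N^{(1)}=N$ and $N^{(i+1)}=[N^{(i)},N]$.

By Schreier's lemma, $N$ is generated by finitely many words of $S$-length at most $2w$. The group $N^{(i)}/N^{(i+1)}$ is central in $N/N^{(i+1)}$ and is generated by the iterated commutators $[u_1,\dots,u_i]$ of these words, which have length at most $4^iw$. Starting from $N^{(b+1)}$, adjoin these commutators one at a time, first those with $i=b$, then those with $i=b-1$, and so on. This gives an increasing chain of normal subgroups of $N$, ending at $N$, with cyclic factors. Since $N^{(b+1)}$ is finite and $N$ has Hirsch length $b$, exactly $b$ factors are infinite. Let $\gamma_j$ be the commutator adjoined at the $j$-th infinite step, let $N_{j-1}$ be the group to which it is adjoined, and put $N_b=N$.
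\end{proof}

\begin{lemma}[Packing an orbit]\label{lem:packing}
Let a group $\Gamma$ of rank $b$ act by isometries on a metric space $X$. Fix $x\in X$ and an integer $n\ge1$, and write $|\gamma|:=d(x,\gamma x)$. Suppose that $\{\gamma:|\gamma|\le2n\}$ is finite and that $\Gamma$ is generated by elements with $|\gamma|<1/L(b)$. Then $\Gamma x$ contains $n^b$ points within distance $2bn$ of $x$ whose mutual distances are at least $1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:algebra} with $S=\{\gamma:|\gamma|<1/L(b)\}$, so that $|\gamma_j|<1$. For $\gamma\in N_j$ put
\[
|\gamma|_j:=\inf\{|\gamma\nu|:\nu\in N_{j-1}\}.
\]
This is a symmetric subadditive function on the group $N_j/N_{j-1}$. The sequence $|\gamma_j^a|_j$, $a=0,1,2,\dots$, starts at $0$ and moves in steps smaller than $1$. It eventually reaches a value at least $2n$, because the cosets $\gamma_j^aN_{j-1}$ are distinct and only finitely many of them meet $\{|\gamma|\le2n\}$. It therefore visits each interval $[2i,2i+1)$ with $0\le i<n$. Taking a nearly shortest element of the corresponding coset, we find $\beta_{j,i}\in N_j$ with
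\begin{equation}\label{eq:window}
2i\le|\beta_{j,i}|_j\le|\beta_{j,i}|<2i+1.
\end{equation}

Consider the $n^b$ products $\beta=\beta_{b,i_b}\cdots\beta_{1,i_1}$. Each has $|\beta|\le2bn$. Let $\beta,\beta'$ come from different multi-indices, and let $j$ be the largest position at which these differ, with entries $i\ne i'$. The factors in positions above $j$ cancel in $\beta^{-1}\beta'$, and those in positions below $j$ lie in $N_{j-1}\trianglelefteq N_j$. Thus $\beta^{-1}\beta'\in\beta_{j,i}^{-1}\beta_{j,i'}N_{j-1}$, and \eqref{eq:window} gives
\[
d(\beta x,\beta'x)=|\beta^{-1}\beta'|\ge|\beta_{j,i}^{-1}\beta_{j,i'}|_j\ge\big||\beta_{j,i}|_j-|\beta_{j,i'}|_j\big|\ge1.\qedhere
\]
\end{proof}

We next recall three facts about lower Ricci bounds. Let $(X_i,x_i)$ be pointed $m$-manifolds with $\Rc\ge-\sigma_i\to0$ in which, for each fixed $\rho$, the ball $B(x_i,\rho)$ is relatively compact for large $i$. A subsequence converges to a proper geodesic space $(Y,y)$ of Hausdorff dimension at most $m$. The following results are local and so apply without completeness.
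\begin{enumerate}
\item[(a)] The space $Y$ splits isometrically along any line \cite[Theorem 6.64]{ChCo}. Repeating this, $Y=\RR^s\times F$ where $F$ contains no line.
\item[(b)] If $Y=\RR^m$, then $|B(x_i,\rho)|\to\omega_m\rho^m$ for every $\rho$ \cite{Colding}.
\item[(c)] There are $c_m,C_m>0$ such that, for $0<\theta\le c_m$, a relatively compact ball $B(x,1)$ with $\Rc\ge-\theta$ and volume at least $(1-\theta)\omega_m$ satisfies $I(B(x,\theta))\ge(1-C_m\theta)I_m$ \cite[Theorem 1.1]{CM}.
\end{enumerate}

\begin{lemma}[Almost Euclidean coverings]\label{lem:cover}
Given $m$ and $\eta>0$, there is $\sigma\in(0,1)$ with the following property. Let $X\to U$ be a normal Riemannian covering of $m$-manifolds with $\Rc\ge-\sigma$, and let $x\in X$ lie over $p\in U$. Suppose that for some $0\le k\le m$,
\begin{enumerate}
\item $B(p,\sigma^{-1})$ is relatively compact in $U$ and $d_{GH}\big(B(p,\sigma^{-1}),\BB^k(\sigma^{-1})\big)<\sigma$, and
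\item some group of deck transformations has rank $m-k$ and is generated by elements moving $x$ by less than $\sigma$.
\end{enumerate}
Then $I(B(x,1))\ge(1-\eta)I_m$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(X_i,x_i)\to(U_i,p_i)$ with $\sigma_i\to0$ and $k$ fixed. Geodesics lift, so closed balls about $x_i$ of radius less than $\sigma_i^{-1}$ are compact. After passing to a subsequence, $(X_i,x_i)$ converges to a space $(Y,y)$ as above, the full deck groups converge to a closed group $G$ of isometries of $Y$, and the quotients $U_i$ converge to $Y/G$; see \cite[\S3]{FY}. Thus $Y/G=\RR^k$. It suffices to prove that $Y=\RR^m$. Indeed, by (b) we can then apply (c) to the rescaled balls $B(x_i,\theta^{-1})$, with $\theta=\min\{c_m,\eta/C_m\}$, and obtain the conclusion for large $i$.

Let $f:Y\to\RR^k$ be the quotient map, with $f^{-1}(0)=Gy$. It is $1$-Lipschitz. Every line of $\RR^k$ lifts to a line of $Y$ through any prescribed point over it: join that point to nearest points of the orbits far out on the line in both directions, and take a limit. By (a), write $Y=\RR^s\times F$ and $y=(0,z)$, where $F$ contains no line.

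\emph{The factor $F$ is compact.} Every line of $Y$ lies in a slice $\RR^s\times\{z'\}$, so two distinct points lie in the same slice exactly when some line contains both. Hence $G$ permutes the slices and acts on $F$ by isometries. Any $y'\notin Gy$ lies on a line that meets $Gy$, namely a lift of the line through $f(y')$ and $0$. So $Gy$ meets every slice, and $G$ is transitive on $F$. If $F$ were non-compact, moving the midpoints of longer and longer segments to $z$ would produce a line in $F$.

\emph{The orbit $Gy$ lies in $E\times F$ for a subspace $E\subset\RR^s$ of dimension $s-k$.} Lift the $k$ coordinate axes to lines $t\mapsto(te_a,z)$ with $|e_a|=1$. Since $f$ is $1$-Lipschitz, $|e_a\pm e_{a'}|\ge\sqrt2$ for $a\ne a'$, so the $e_a$ are orthonormal. For the same reason, any $(v,z')\in Gy$ satisfies $|v-te_a|^2+d(z,z')^2\ge t^2$ for all $t\in\RR$. This forces $v\perp e_a$, and we take $E=\{e_1,\dots,e_k\}^\perp$.

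\emph{Counting.} Fix $n$. For large $i$, Lemma~\ref{lem:packing} applies to the group in (2); the finiteness hypothesis holds because the orbit is closed and discrete, the action is free, and the closed $2n$-ball is compact. In the limit, $Gy$ contains $n^{m-k}$ points within distance $2mn$ of $y$ whose mutual distances are at least $1$. As $F$ is compact, such a subset of $E\times F$ has $O(n^{s-k})$ points. Letting $n\to\infty$ gives $s\ge m$. Since $Y$ has Hausdorff dimension at most $m$, we have $s=m$ and $F$ contains no segment. So $F$ is a point and $Y=\RR^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Take $\delta_P,\varepsilon_P$ from Theorem~\ref{thm:P} and $\sigma$ from Lemma~\ref{lem:cover} with $\eta=\delta_P/2$. Put $r_0:=\sigma/(100m)$. Let $\pi:(X,\tilde g)\to U:=B_g(K,1)$ be the Riemannian universal covering, and let $x\in X$ lie over $p\in B_g(K,\frac12)$.

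Cut a loop in $B_g(p,\delta)$ into arcs shorter than $\delta$, and join the division points to $p$ by minimizing geodesics. This shows that $\tilde\Gamma_\delta(p)$ is generated by deck transformations moving $x$ by less than $3\delta$. Moreover $r_0^{-2}g$ has $\Rc\ge-\sigma$, and its $\sigma^{-1}$-ball about $p$ is $B_g(p,\frac1{100m})$, which is relatively compact in $B_g(p,\frac1{10})\subset U$. Choose $\delta_0$ to be a sufficiently small universal multiple of $\sigma r_0$. Then Lemma~\ref{lem:cover} applies to $r_0^{-2}\tilde g$ and gives
\begin{equation}\label{eq:iso}
I_{\tilde g}\big(B_{\tilde g}(x,r_0)\big)\ge(1-\delta_P/2)I_m.
\end{equation}

Take $V,\varphi,h,C$ from Lemma~\ref{lem:conformal}, and fix $r=r(m,\alpha)\in(0,r_0]$ with
\[
Cr^2\le1\qquad\text{and}\qquad e^{-2m(m-1)Cr}\ge1-\delta_P/2.
\]
Let $h(t)$, $t\in[0,T)$, be the flow on $V$ given by Theorem~\ref{thm:Shi}. Lift it to a complete flow $\tilde h(t)$ on a component $\tilde V$ of $\pi^{-1}(V)$, and write $\tilde h=\tilde h(0)$. Fix $x\in\tilde V$ and put $B:=B_{\tilde h}(x,r)$. Since $\tilde h\ge\tilde g$, we have $B\subset B_{\tilde g}(x,r_0)$. By \eqref{eq:conformal}, with $\lambda:=\varphi(\pi(x))^{-2}$,
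\[
e^{-2Cr}\lambda\tilde g\le\tilde h\le e^{2Cr}\lambda\tilde g\qquad\text{on }B.
\]
The isoperimetric constant is scale invariant, so \eqref{eq:iso} yields
\[
I_{\tilde h}(B)\ge e^{-2m(m-1)Cr}I_{\tilde g}(B)\ge(1-\delta_P)I_m.
\]
Also $\Sc_{\tilde h}\ge-r^{-2}$. Thus Theorem~\ref{thm:P} applies at every point of $\tilde V$.

Put $\varepsilon_0:=\varepsilon_Pr$. If $T\le\varepsilon_0^2$, then taking $\tau=t$ gives $|\Rm_{h(t)}|\le(\alpha+1)t^{-1}$ on $V$ for all $0<t<T$, contrary to Theorem~\ref{thm:Shi}. Hence $T>\varepsilon_0^2$, and taking $\tau=\varepsilon_0^2$ gives $|\Rm_{h(t)}|\le\alpha t^{-1}+\varepsilon_0^{-2}$ for $0<t\le\varepsilon_0^2$. Restrict the flow to $B_g(K,\frac14)$, where $h=g$, and undo the normalization $R=1$.
\end{proof}

\section{Collapsing initial data with orbifold local models}\label{sec:O}

A flat orbifold cannot look like a non-trivial cone from its regular points. Theorem~\ref{thm:O} follows from this observation, which involves no curvature assumption.

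\begin{lemma}[The local models are Euclidean]\label{lem:models}
Given $k,l$ and $\eta>0$, there is $\theta>0$ with the following property. Let $p$ be a point of a complete Riemannian manifold. Suppose that for each $q\in B(p,1)$ there is $G_q<O(k)$ with $|G_q|\le l$ and $d_{GH}\big(B(q,1),\BB^k(1)/G_q\big)<\theta$. Then $d_{GH}\big(B(p,\frac25),\BB^k(\frac25)\big)<\eta$.
\end{lemma}

\begin{proof}
Suppose that $p_i$ are counterexamples with $\theta_i\to0$. The group $O(k)$ has finitely many conjugacy classes of subgroups of order at most $l$, so we may assume that $G_{p_i}=G$ for all $i$. Non-trivial elements of $G$ fix only proper subspaces. Hence some $z\in\BB^k(\frac12)/G$ has a neighborhood isometric to an open subset of $\RR^k$. Choose $q_i\in B(p_i,\frac12)$ converging to $z$, and assume likewise that $G_{q_i}=G'$ for all $i$.

For small $\rho$, the balls $B(q_i,\rho)$ converge both to $\BB^k(\rho)$ and to $\BB^k(\rho)/G'$. These have $k$-dimensional Hausdorff measures $\omega_k\rho^k$ and $\omega_k\rho^k/|G'|$, so $G'$ is trivial. Therefore $B(q_i,1)$ converges to $\BB^k(1)$. Since $d(p_i,q_i)<\frac12$, the balls $B(p_i,\frac25)$ converge to a Euclidean ball of radius $\frac25$, a contradiction.
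\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
Take $\theta$ from Lemma~\ref{lem:models} with $\eta=4\delta_0$, valid for all $k\le m$, and put $\delta_O:=R\min\{\delta_0,\theta/4\}$. If $p\in B_g(K,\frac R2)$, then $B_g(p,\frac R4)\subset B_g(K,R)$. So the lemma applies at $p$ to the metric $16R^{-2}g$, and gives $d_{GH}\big(B_g(p,\frac R{10}),\BB^k(\frac R{10})\big)<\delta_E$. Now apply Theorem~\ref{thm:E}.
\end{proof}

The same method handles limits that really are singular, provided a finite covering unfolds the singularity. An example is $(\RR^k\times T^{m-k})/G$, where $G<O(k)$ is finite and acts freely by isometries on a small flat torus.

\begin{corollary}\label{cor:singular}
Theorem~\ref{thm:E} remains true, with the same $\varepsilon_0$ and with $\delta_0$ depending also on $l$, if its assumption (1) is replaced by the following: there are a covering $\hat U\to B_g(K,R)$ of degree at most $l$ and a point $\hat p$ over $p$ with $d_{GH}\big(B(\hat p,\frac R{10}),\BB^k(\frac R{10})\big)<\delta_E$.
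\end{corollary}

\begin{proof}
The group $\tilde\Gamma_\delta(p)\cap\pi_1(\hat U,\hat p)$ has index at most $l$ in $\tilde\Gamma_\delta(p)$. It therefore has rank $m-k$, and by Schreier's lemma it is generated by elements moving a lift $x\in X$ of $\hat p$ by less than $6l\delta$. Applying Lemma~\ref{lem:cover} to this group and the covering $X\to\hat U$ gives \eqref{eq:iso} at $x$, and hence at every point over $p$. The rest of the proof is unchanged.
\end{proof}

The two closing remarks explain the form in which Theorem~\ref{thm:O} is stated. They are not used in the proofs.

\begin{remark}\label{rmk:vertex}
In assumption (1), the point $p$ must correspond to the vertex, even if $\pi_1(B_g(K,R))$ surjects onto $G_p$.

First, the model cannot be an arbitrary ball of $\RR^k/G_p$. Take Ricci-flat metrics $g_s$ on the $K3$ surface which converge to a flat $T^4/\{\pm1\}$ as $s\to0$, with curvature tending to infinity \cite{Donaldson}. Let $K=M_s=(K3,g_s)\times S^1_s$, the circle having length $s$. For a small fixed $R$, each $\frac R4$-ball of $M_s$ is close to some ball of $\RR^4/\{\pm1\}$. The group $\pi_1(M_s)=\tilde\Gamma_\delta(p)=\ZZ$ has rank $5-4$ and surjects onto $\{\pm1\}$. But the Ricci flow of the closed manifold $M_s$ is static, so \eqref{eq:main} fails. This is the Eguchi--Hanson obstruction noted in \cite{NZ}.

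Second, base points cannot be ignored. The closure $W$ of $\BB^2(1)/\ZZ_3$ has diameter $1$. Smooth its double to non-negatively curved spheres $\Sigma_s$, keeping the reflection symmetry. Let $K=M_s=(\Sigma_s\times S^1_s)/\ZZ_2$, where $\ZZ_2$ acts by the reflection and a half-turn. Then $\pi_1(M_s)=\ZZ$, the rank is $3-2$, and every unit ball of $M_s$ converges to $W$ as an unpointed space. If \eqref{eq:main} held, the flow of $\Sigma_s$ would have Gauss curvature between $0$ and $C\alpha/t$ for $t\le\alpha\varepsilon_E^2$. By Klingenberg's injectivity radius estimate, its $\sqrt t$-balls would have area at least $(1-C\alpha)\pi t$. But areas decrease along this flow, and distances decrease by at most $C\sqrt{\alpha t}$ \cite[Lemma 8.3]{Perelman}. So at a smoothed cone point that area is at most $\frac13(1+C\sqrt\alpha)^2\pi t+o(1)$ as $s\to0$. This is impossible for small $\alpha$.
\end{remark}

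\begin{remark}\label{rmk:R}
The lifetime must depend on $R$. Let $M$ be a non-negatively curved surface of revolution containing the band $|s|\le\frac32R$ with metric $ds^2+\lambda^2\cos^2(s/R)\,d\theta^2$, and let $K=\{s=0\}$. For small $\lambda$, the hypotheses of Theorem~\ref{thm:O} hold with $k=l=1$. Suppose that \eqref{eq:main} held with a constant independent of $R$ in place of $\varepsilon_E$. Take $R$ small and then rescale it to $10$. This gives a flow on $B(K,\frac52)\times[0,1]$ with $|\Rm|\le2\alpha/t$ and initial scalar curvature $\frac1{50}$.

Lee and Tam \cite[Theorem 1.1]{LT} proved that if $\Rc\le1/t$, and if $u\le1/t$ is a subsolution of the heat equation which is initially non-positive on a relatively compact ball $B(p,2)$, then $u(p,t)\le t^3$ for $t\le t_0(m)$. For small $\alpha$ this applies to $u=\frac1{50}-\Sc$. It gives $\Sc\ge\frac1{100}$ on $K$ at a time independent of $\alpha$, which contradicts $|\Rm|\le2\alpha/t$ when $\alpha$ is small enough.
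\end{remark}

\end{document}
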